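\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Periodic waves of the $\phi^{4n}$-models: short proofs]{Short proofs of
orbital instability and stability for periodic waves of the $\phi^{4n}$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Palacios proved that the subluminal periodic waves of the
$\phi^{4n}$-model which orbit around the origin are orbitally unstable in the
energy space. We give an elementary proof that applies to every polynomial
potential and every non-constant subluminal periodic wave. The intermediate
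value theorem provides a real growth rate $\mu>0$, and a convergent power series
in $e^{\mu t}$ provides an exact solution leaving the wave. The proof uses
neither the monotonicity of the period nor the Grillakis--Shatah--Strauss
theory. We also recover the smooth curve of waves and the stability of standing
waves under odd perturbations, both from the convexity of the potential as a
function of $\phi^2$ between its two central minima.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
The purpose of this work is to simplify the analysis of Chen and Palacios
\cite{CP}. We consider real-valued solutions of the Klein--Gordon equation
\begin{equation}\label{KG}
\partial_t^2\phi-\partial_x^2\phi+V'(\phi)=0,\qquad t\in\R,\quad
x\in\T_L:=\R/L\Z,
\end{equation}
where $V$ is a real polynomial. The $\phi^{4n}$-model of scalar field theory
(see \cite{Lo}) is the case
\begin{equation}\label{pot}
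V(\phi)=\lambda_n\prod_{k=1}^n(\phi^2-a_k^2)^2,\qquad
a_k:=v\big(k-\tfrac12\big),\qquad \lambda_n,v>0.
\end{equation}

We write $\vec\phi=(\phi_1,\phi_2)=(\phi,\partial_t\phi)$ and work in the energy
space $X:=H^1(\T_L)\times L^2(\T_L)$. Since $H^1(\T_L)$ is an algebra, the
nonlinearity is Lipschitz on bounded sets, and the Cauchy theory is the usual
one. Each datum in $X$ has a unique maximal solution, continuous with values in
$X$. This solution exists as long as its norm stays bounded, and it conserves
\[
\mathcal E(\vec\phi):=\int_0^L\Big(\tfrac12\phi_2^2+\tfrac12\phi_{1,x}^2
+V(\phi_1)\Big)dx.
\]
A subluminal traveling wave is a solution $\phi_c(x-ct)$ with $c\in(-1,1)$. Its
profile is smooth and solves
\begin{equation}\label{ode}
\omega\phi_c''=V'(\phi_c),\qquad \omega:=1-c^2,
\end{equation}
and its initial datum is $\vec\phi_c:=(\phi_c,-c\phi_c')$.

\medskip

Regarding nonlinear results, the periodic waves orbiting around the origin in
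the phase portrait of \eqref{ode} were shown to be orbitally unstable by
Palacios \cite{Pa} for $n=1$, and by Chen and Palacios \cite{CP} for all $n$.
De Loreno and Natali \cite{deNa} treated equation \eqref{power} below for
$n=1,2$. All three works apply the instability theorem of Grillakis, Shatah and
Strauss \cite{GSS}. That theorem requires a smooth curve of waves, an exact
count of the non-positive eigenvalues of the linearized Hamiltonian, and the
concavity of the action along the curve. In \cite{CP} these are deduced from the
monotonicity of the period, which is obtained by verifying Chicone's criterion
\cite{Chi} through a long series of combinatorial inequalities. We know of no
other proof in the literature for general $n$.

\medskip

On the linear side, Scott \cite{Sc} reduced the eigenvalue problem to Hill's
equation by an exponential substitution. Jones, Marangell, Miller and Plaza
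\cite{JMMP1,JMMP2} used the resulting relation between Floquet multipliers in
their study of periodic potentials, where they proved, among other things, that
subluminal librational waves are spectrally unstable on the line. See also
\cite{BJK,SS} for instability criteria for quadratic pencils.

\medskip

Finally, the passage from linear to nonlinear instability is commonly made
through abstract theorems on the linearized flow, as in \cite{HPW}. Another way,
going back to Poincar\'e and Lyapunov, is to expand an unstable trajectory in
exponentials. This is the simplest case of the parameterization method of
Cabr\'e, Fontich and de la Llave \cite{CFL}. Berti, Maspero and Ventura
\cite{BMV} have recently used that method to prove nonlinear instability for
quasilinear equations, with no need for a flow or for the most unstable
eigenvalue.

\subsection{Main results}
For $\vec f\in X$, set
\[
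\operatorname{dist}_c(\vec f):=\inf_{\rho\in\R}
\|\vec f-\vec\phi_c(\cdot-\rho)\|_X .
\]
The wave is \emph{orbitally stable} if for each $\varepsilon>0$ there is
$\delta>0$ such that every solution with
$\|\vec\phi(0)-\vec\phi_c\|_X\le\delta$ is global and satisfies
$\sup_t\operatorname{dist}_c(\vec\phi(t))<\varepsilon$. It is \emph{orbitally
unstable} if this fails. The choice \eqref{pot} in the next statement gives the
main theorem of Chen and Palacios, \cite[Theorem 1.1]{CP}.

\begin{thm}[Instability of subluminal waves]\label{MT1}
Let $V$ be a real polynomial, $L>0$ and $c\in(-1,1)$. For every non-constant
$L$-periodic solution $\phi_c$ of \eqref{ode}, the wave $\phi_c(x-ct)$ is
orbitally unstable in $X$.
\end{thm}

The proof has two steps. First we show that the linearized equation has a
solution $e^{st}w(x-ct)$ with $s>0$ and $w$ periodic, and we let $\mu$ be the
largest such $s$. Then we look for a solution of \eqref{KG} in the form
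\begin{equation}\label{series}
\phi(t,x)=\phi_c(x-ct)+\sum_{k\ge1}e^{k\mu t}h_k(x-ct),\qquad t<0.
\end{equation}
The equations for $h_2,h_3,\dots$ involve only the real numbers
$2\mu,3\mu,\dots$. They are solvable because $\mu$ is maximal, and they are
coercive for large $k$. We therefore need no information on the multiplicity of
the eigenvalue zero, the non-real spectrum, the linearized flow or the
neighboring waves.

\medskip

The other results of \cite{CP} also have short proofs. In them, the waves
\emph{orbiting around the origin} are the non-constant periodic solutions of
\eqref{ode} whose values lie between the two critical points of $V$ adjacent to
$0$. We put $\delta_V:=2\pi/\sqrt{-V''(0)}$.

\begin{thm}[Smooth curve of waves]\label{MT2}
Let $V$ be given by \eqref{pot}, with $n\in\N$, and let $L>0$. A subluminal wave
of speed $c$ and fundamental period $L$ orbiting around the origin exists if and
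only if $c$ lies in the non-empty open set
\[
I_L:=\{c\in(-1,1):\ L>\sqrt\omega\,\delta_V\}.
\]
It is unique up to translation. Normalized by $\phi_c(0)=0<\phi_c'(0)$, it is
odd and positive on $(0,L/2)$, and $c\mapsto\phi_c$ is a non-constant smooth map
from $I_L$ to $H^j(\T_L)$ for every $j$.
\end{thm}

Let $X_{\rm odd}\subset X$ be the subspace of pairs of odd functions.

\begin{thm}[Stability of standing waves]\label{MT3}
Let $V$ be given by \eqref{pot}, let $L>\delta_V$, and let $S:=\phi_0$ be the
standing wave of Theorem \ref{MT2}. There are $\delta,K>0$ such that every
solution with $\vec\phi(0)\in X_{\rm odd}$ and $\|\vec\phi(0)-(S,0)\|_X<\delta$
is global and satisfies
\[
\sup_{t\in\R}\|\vec\phi(t)-(S,0)\|_X\le K\|\vec\phi(0)-(S,0)\|_X .
\]
\end{thm}

\begin{thm}[The equation of \cite{deNa}]\label{MT4}
For every $n\in\N$, the conclusions of Theorems \ref{MT1}--\ref{MT3} hold, with
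$\delta_V=2\pi$, for
\begin{equation}\label{power}
\partial_t^2\phi-\partial_x^2\phi-\phi+\phi^{2n+1}=0.
\end{equation}
\end{thm}

\begin{rem}
The individual ideas are not new. The first step of Proposition \ref{pencil}
adapts the approach of \cite{Sc,JMMP1,JMMP2} to periodic perturbations, and
Theorem \ref{ancient} is an instance of the method in \cite{CFL,BMV}. Section
\ref{existence} rests on Opial's criterion \cite{Op}, which we reprove in the
form needed, and Section \ref{stability} is the usual energy argument, as in
\cite{CP,deNa,Pa}. Our contribution is to show that these tools settle the
problem with almost no computation.
\end{rem}

\begin{rem}
No result of the works just mentioned is assumed. Besides the Cauchy theory and
basic facts on ordinary differential equations, we use the positivity of ground
states, the Fredholm alternative and the inverse function theorem in Banach
spaces.
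\end{rem}

\subsection{Organization of this paper}
Section \ref{existence} constructs the curve of waves, and Section
\ref{spectral} contains the linear analysis. Stability is proved in Section
\ref{stability} and instability in Section \ref{instability}. Equation
\eqref{power} is treated in Section \ref{extension}. The complete proof of
Theorem \ref{MT1} consists of Lemma \ref{ground}, Proposition \ref{pencil} and
Section \ref{instability}, which can be read on their own.

\section{Existence of a smooth curve of periodic waves}\label{existence}

In this section we prove Theorem \ref{MT2}. We use only one property of the
potential: there are a number $a>0$ and a polynomial $g$ such that
\begin{equation}\label{H}
V'(u)=-u\,g(u^2),\qquad g(a^2)=0,\qquad g'<0\ \text{ on }(0,a^2).
\end{equation}

\begin{lem}\label{convex}
The potential \eqref{pot} satisfies \eqref{H} with $a=a_1$.
\end{lem}

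\begin{proof}
Write $V(u)=W(u^2)$ with $W(r)=\lambda_n\prod_{j=1}^{2n}(r_j-r)$, where the list
$r_1,\dots,r_{2n}$ contains each $a_k^2$ twice. Then $W'(a_1^2)=0$. For
$r<a_1^2$ all the factors are positive, so
\[
W''(r)=2\lambda_n\sum_{i<j}\ \prod_{l\ne i,j}(r_l-r)>0.
\]
Take $g=-2W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
By \eqref{H}, $g>0$ on $[0,a^2)$, $V$ is even, $V'<0$ on $(0,a)$ and $V'(a)=0$.
Hence the orbits of \eqref{ode} around the origin are the closed curves
\[
\tfrac\omega2(u')^2=V(u)-V(A),\qquad |u|\le A,
\]
one for each amplitude $A\in(0,a)$. Integrating \eqref{H} gives
\[
V(A\sin\theta)-V(A)=\tfrac12A^2\cos^2\theta\;G(A,\theta),\qquad
G(A,\theta):=\int_0^1g\big(A^2(1-\tau\cos^2\theta)\big)\,d\tau .
\]
With the substitution $u=A\sin\theta$, the fundamental period becomes
\[
4\int_0^A\frac{\sqrt\omega\,du}{\sqrt{2(V(u)-V(A))}}=\sqrt\omega\,T(A),\qquad
T(A):=4\int_0^{\pi/2}\frac{d\theta}{\sqrt{G(A,\theta)}} .
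\]
By \eqref{H}, $G\ge g(A^2)>0$ and $\partial_AG<0$ for $0<A<a$. Thus $T$ is
smooth, $T'>0$, and $T(0^+)=2\pi/\sqrt{g(0)}=\delta_V$. Moreover, $g(a^2)=0$
gives $G(a,\theta)\le C\cos^2\theta$, so $T(A)\to\infty$ as $A\uparrow a$ by
monotone convergence. Therefore $T:(0,a)\to(\delta_V,\infty)$ is a
diffeomorphism.

It follows that an orbit of fundamental period $L$ exists exactly when
$c\in I_L$, and that it is unique. Its amplitude $A(c)=T^{-1}(L/\sqrt\omega)$ is
smooth in $c$ and strictly increasing in $|c|$. The normalized profile solves
\eqref{ode} with
\[
\phi_c(0)=0,\qquad \phi_c'(0)=\sqrt{2\big(V(0)-V(A(c))\big)/\omega}>0 .
\]
So it is jointly smooth in $(c,x)$, and it is odd by uniqueness. Being odd and
$L$-periodic, it vanishes at $0$ and $L/2$. The orbit meets $\{u=0\}$ only twice
per period, so $\phi_c>0$ on $(0,L/2)$.
\end{proof}

\section{Spectral analysis}\label{spectral}

Throughout this section $V$, $L$, $c$ and $\phi_c$ are as in Theorem \ref{MT1},
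and all functions are real-valued. We set
\[
q:=V''(\phi_c),\qquad m:=-\min q,\qquad \mathcal L_c:=-\omega\partial_x^2+q .
\]

\subsection{Spectrum of the scalar operator}
We recall a classical fact (see \cite[Chapter 8]{CL}). Under periodic or
Dirichlet boundary conditions on a bounded interval, the lowest eigenvalue of
$\mathcal L_c$ is simple, and has an eigenfunction which is positive inside the
interval.

\begin{lem}\label{ground}
The lowest eigenvalue $\sigma$ of $\mathcal L_c$ on $\T_L$ satisfies
$-m\le\sigma<0$.
\end{lem}

\begin{proof}
The lower bound follows from $q\ge-m$. Differentiating \eqref{ode} gives
$\mathcal L_c\phi_c'=0$. Since $\phi_c$ is periodic and non-constant, $\phi_c'$
changes sign. So $0$ is an eigenvalue, but not the lowest one.
\end{proof}

The next lemma is needed only for the stability result.

\begin{lem}\label{coercive}
Assume \eqref{H}, $c=0$ and $L>\delta_V$, and let $S=\phi_0$ be the odd wave of
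Section \ref{existence}. There is $\gamma>0$ such that, for all odd
$w\in H^1(\T_L)$,
\[
Q(w):=\int_0^L(w_x^2+qw^2)\,dx\ge\gamma\|w\|_{H^1}^2 .
\]
\end{lem}

\begin{proof}
Let $\nu$ be the lowest Dirichlet eigenvalue of $\mathcal L_0$ on $(0,L/2)$,
with eigenfunction $\psi>0$. The function $S$ vanishes at the endpoints of this
interval. Inside it we have $0<S<a$, so
\[
\mathcal L_0S=SV''(S)-V'(S)=-2S^3g'(S^2)>0 .
\]
Hence $\nu\int_0^{L/2}\psi S=\int_0^{L/2}\psi\,\mathcal L_0S>0$, and $\nu>0$. An
odd $w\in H^1(\T_L)$ vanishes at $0$ and $L/2$, and $q$ is even. Therefore
$Q(w)\ge\nu\|w\|_{L^2}^2$, and then
$\|w_x\|_{L^2}^2\le Q(w)+m\|w\|_{L^2}^2\le(1+m/\nu)Q(w)$.
\end{proof}

\subsection{Real spectrum of the quadratic pencil}
For $s\in\R$, the function $e^{st}w(x-ct)$ solves the linearization of
\eqref{KG} around the wave if and only if $P(s)w=0$, where
\[
P(s):=(s-c\partial_x)^2-\partial_x^2+q=\mathcal L_c-2cs\,\partial_x+s^2\ :\
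H^2(\T_L)\to L^2(\T_L).
\]

\begin{prop}\label{pencil}
There is $\mu\in[\sqrt{-\omega\sigma},\sqrt m\,]$ such that
$\ker P(\mu)\ne\{0\}$, while $P(k\mu)$ is invertible for every integer $k\ge2$
and
\begin{equation}\label{resolvent}
\sup_{k\ge2}\|P(k\mu)^{-1}\|_{L^2\to H^1}<\infty .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: a positive growth rate.} Under Scott's substitution
$y=e^{csx/\omega}w$, the differential equation $P(s)w=0$ becomes
$\mathcal L_cy=-(s^2/\omega)y$, that is,
\begin{equation}\label{hill}
\begin{pmatrix}y\\y'\end{pmatrix}'=
\begin{pmatrix}0&1\\p_s&0\end{pmatrix}\begin{pmatrix}y\\y'\end{pmatrix},
\qquad p_s(x):=\frac{s^2}{\omega^2}+\frac{q(x)}{\omega}.
\end{equation}
The periodicity of $w$ becomes $y(x+L)=e^{csL/\omega}y(x)$. Let $M(s)$ be the
matrix sending the value of a solution of \eqref{hill} at $0$ to its value at
$L$. Then $\ker P(s)\neq\{0\}$ if and only if $e^{csL/\omega}$ is an eigenvalue
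of $M(s)$. Since $\det M(s)=1$, this happens exactly at the zeros of the
continuous function
\[
D(s):=\operatorname{tr}M(s)-2\cosh(csL/\omega).
\]

Put $s_0:=\sqrt{-\omega\sigma}$ and $s_1:=\sqrt m$, so that $0<s_0\le s_1$ by
Lemma \ref{ground}. For $s=s_0$ the equation for $y$ is
$\mathcal L_cy=\sigma y$, which has a non-zero $L$-periodic solution. Hence
$\operatorname{tr}M(s_0)=2$ and $D(s_0)\le0$. For $s=s_1$ we have
$q\ge-s_1^2$, so
\[
p_{s_1}\ge\frac{s_1^2}{\omega^2}-\frac{s_1^2}{\omega}
=\Big(\frac{cs_1}{\omega}\Big)^2\ge0 .
\]
Each term of the Picard series for $M(s_1)$ is thus an integral of a product of
matrices with non-negative entries. Its entries can only decrease if $p_{s_1}$
is replaced by the constant $(cs_1/\omega)^2$. For that constant coefficient the
trace equals $2\cosh(cs_1L/\omega)$. Hence $D(s_1)\ge0$, and $D$ has a zero in
$[s_0,s_1]$.

\medskip

\textbf{Step 2: the largest one.} As $\int_0^Lww_x\,dx=0$, for all
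$w\in H^2(\T_L)$ we have
\begin{equation}\label{energy}
\langle P(s)w,w\rangle_{L^2}\ge\omega\|w_x\|_{L^2}^2+(s^2-m)\|w\|_{L^2}^2 .
\end{equation}
So $D$ has no zero in $(s_1,\infty)$. Let $\mu\in[s_0,s_1]$ be its largest zero.
For $k\ge2$ the operator $P(k\mu)$ is injective. It is a compact perturbation of
the isomorphism $1-\omega\partial_x^2:H^2\to L^2$, so it has a bounded inverse
by the Fredholm alternative. Finally, $k^2\mu^2\ge m+\omega$ for all but
finitely many $k$, and in that case \eqref{energy} gives
$\|P(k\mu)^{-1}\|_{L^2\to H^1}\le1/\omega$.
\end{proof}

\section{Orbital stability of standing waves under odd perturbations}
\label{stability}

Here we combine Lemma \ref{coercive} with the conservation of energy.

\begin{proof}[Proof of Theorem \ref{MT3}]
Let $\vec S=(S,0)$. Since $S''=V'(S)$ and $H^1\subset L^\infty$, Taylor's
formula gives, for small $\vec\varepsilon=(\varepsilon_1,\varepsilon_2)\in X$,
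\[
\mathcal E(\vec S+\vec\varepsilon)-\mathcal E(\vec S)
=\tfrac12Q(\varepsilon_1)+\tfrac12\|\varepsilon_2\|_{L^2}^2
+O(\|\varepsilon_1\|_{H^1}^3).
\]
By Lemma \ref{coercive}, there are $r>0$ and $K\ge1$ such that this quantity
lies between $K^{-1}\|\vec\varepsilon\|_X^2$ and $K\|\vec\varepsilon\|_X^2$
whenever $\vec\varepsilon\in X_{\rm odd}$ and $\|\vec\varepsilon\|_X\le r$.

Take $\delta=r/K$ and $\vec\varepsilon(t)=\vec\phi(t)-\vec S$. Since $V'$ is
odd, uniqueness shows that $\vec\varepsilon(t)$ stays in $X_{\rm odd}$. As long
as $\|\vec\varepsilon(t)\|_X\le r$, the conservation of $\mathcal E$ yields
$\|\vec\varepsilon(t)\|_X\le K\|\vec\varepsilon(0)\|_X<r$. By continuity this
bound holds on the whole interval of existence, which is therefore $\R$.
\end{proof}

\section{Orbital instability of traveling waves in the energy space}
\label{instability}

We return to the general setting of Theorem \ref{MT1}, and take $\mu>0$ from
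Proposition \ref{pencil}. We first construct a solution that emanates from the
wave at $t=-\infty$.

\begin{thm}\label{ancient}
There are $h_k\in H^1(\T_L)$, with $h_1\ne0$ and
$\sum_{k\ge1}\|h_k\|_{H^1}<\infty$, such that \eqref{series} defines a solution
$\phi\in C^\infty((-\infty,0);H^1(\T_L))$ of \eqref{KG}.
\end{thm}

\begin{proof}
Write $\phi(t,x)=\phi_c(\xi)+h(t,\xi)$ with $\xi=x-ct$. By \eqref{ode}, equation
\eqref{KG} is equivalent to
\begin{equation}\label{perturbation}
\big((\partial_t-c\partial_\xi)^2-\partial_\xi^2+q\big)h=N(h),\qquad
N(h):=-\sum_{j\ge2}\frac{V^{(j+1)}(\phi_c)}{j!}\,h^j .
\end{equation}
The sum is finite and its coefficients are smooth and periodic. The operator on
the left sends $e^{st}w(\xi)$ to $e^{st}P(s)w$.

Let $\mathcal A$ be the Banach space of power series
\[
H=\sum_{k\ge1}h_kz^k,\qquad h_k\in H^1(\T_L),\qquad
\|H\|_{\mathcal A}:=\sum_{k\ge1}\|h_k\|_{H^1}<\infty .
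\]
Since $H^1(\T_L)$ is an algebra, the product of series satisfies
$\|H\widetilde H\|_{\mathcal A}\le
C\|H\|_{\mathcal A}\|\widetilde H\|_{\mathcal A}$. Hence $N$ defines a smooth
polynomial map $\mathcal A\to\mathcal A$ with $N(0)=0$ and $N'(0)=0$. We denote
the coefficients of $N(H)$ by $N(H)_k$, and note that $N(H)_1=0$. By
\eqref{resolvent}, the linear operator
\[
R\Big(\sum_{k\ge1}f_kz^k\Big):=\sum_{k\ge2}\big(P(k\mu)^{-1}f_k\big)z^k
\]
is bounded on $\mathcal A$.

The map $H\mapsto H-RN(H)$ fixes $0$, and its derivative there is the identity.
By the inverse function theorem, its image contains a neighborhood of $0$. So,
for a sufficiently small $w\in\ker P(\mu)\setminus\{0\}$, there is
$H\in\mathcal A$ with
\[
H=wz+RN(H).
\]
Comparing coefficients, we find that $h_1=w$, that each $h_k$ lies in
$H^2(\T_L)$, and that
\begin{equation}\label{coefficients}
P(k\mu)h_k=N(H)_k\qquad\text{for all }k\ge1,
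\end{equation}
both sides being zero when $k=1$.

Now set $h(t):=\sum_ke^{k\mu t}h_k$ for $t<0$. As a power series in $e^{\mu t}$
with radius of convergence at least $1$, it is smooth with values in $H^1$.
Multiplying absolutely convergent series gives
$N(h(t))=\sum_ke^{k\mu t}N(H)_k$. Both series converge in $H^1$ uniformly for
$t<0$, so the operator in \eqref{perturbation} may be applied term by term in
the sense of distributions. Then \eqref{coefficients} shows that $h$ solves
\eqref{perturbation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
Let $\phi$ and $h$ be as above. Every translate $(f_1,f_2)$ of $\vec\phi_c$
satisfies $f_2+cf_1'=0$. Hence, as $t\to-\infty$,
\[
\sqrt2\,\operatorname{dist}_c(\vec\phi(t))
\ge\|\partial_t\phi(t)+c\,\partial_x\phi(t)\|_{L^2}
=\|\partial_th(t)\|_{L^2}=\mu e^{\mu t}\|h_1\|_{L^2}+O(e^{2\mu t}).
\]
Since $h_1\neq0$, we can fix $t_*<0$ with
$\varepsilon_*:=\operatorname{dist}_c(\vec\phi(t_*))>0$.

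For $\tau<t_*$, the function $\phi^\tau(t,x):=\phi(t+\tau,x+c\tau)$ solves
\eqref{KG} for $0\le t\le t_*-\tau$, and $\vec\phi^{\,\tau}$ is continuous with
values in $X$. It satisfies
\[
\|\vec\phi^{\,\tau}(0)-\vec\phi_c\|_X
=\big\|\big(h,\ \partial_th-c\,\partial_\xi h\big)(\tau)\big\|_X
=O(e^{\mu\tau}),\qquad
\operatorname{dist}_c\big(\vec\phi^{\,\tau}(t_*-\tau)\big)=\varepsilon_* .
\]
Letting $\tau\to-\infty$, we obtain data arbitrarily close to $\vec\phi_c$ whose
solutions reach the fixed distance $\varepsilon_*$ from its translates.
\end{proof}

\begin{rem}
The proof is quantitative. It gives perturbations of size at most $\delta$ that
reach the distance $\varepsilon_*$ in time $\mu^{-1}\log(1/\delta)+O(1)$, where
$-\omega\sigma\le\mu^2\le m$.
\end{rem}

\section{Extension to the equation of de Loreno and Natali}\label{extension}

Equation \eqref{power} needs no separate analysis.

\begin{proof}[Proof of Theorem \ref{MT4}]
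Equation \eqref{power} is \eqref{KG} with the polynomial
$V(u)=-\frac{u^2}{2}+\frac{u^{2n+2}}{2n+2}$, so Theorem \ref{MT1} applies as it
stands. This potential satisfies \eqref{H} with $g(r)=1-r^n$ and $a=1$, and
$V''(0)=-1$. The proofs of Theorems \ref{MT2} and \ref{MT3} used \eqref{pot}
only through \eqref{H}.
\end{proof}

\end{document}
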